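\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\def\p{I\!\!P}
\def\tr{{\bf 3}}
\def\sx{\bar{\bf 6}}
\def\ft{{\bf 15}}
\def\Li{{\rm Li}_2}

\begin{document}

\title{Factorization Breaking in Diffractive Dijet Photoproduction\\
from High-Energy QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Factorization breaking in diffractive dijet photoproduction has so far been
described by fitted or modelled suppression factors. We calculate it for the
resolved quark--gluon subprocess at small $x_{\p}$. We work at leading power
in the jet transverse energy and at the lowest order in $\alpha_s$ that
produces a pomeron remnant, with three colours and with rescattering summed
to all orders. The diffractive gluon density is replaced by three densities,
one for each colour state of the colliding partons, which depend on the size
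of the $q\bar q$ pair in the photon. The resulting correction is finite and
independent of the photon factorization scale and scheme. For many colours,
the usual eikonal survival factor emerges in two of the three channels. It
fails in the third, which carries 28\% of the partonic cross section at
$90^\circ$. The suppression therefore depends on the scattering angle and on
$z_{\p}$, and it turns into an enhancement at large $z_{\p}$. For small
$z_{\p}$ and many colours, we obtain it in closed form in the saturation
model.
\end{abstract}

\section{Introduction}
\label{sec:1}

In diffractive dijet photoproduction, $\gamma p\to 2~{\rm jets}+X'+p$, the
proton loses a small fraction $x_{\p}$ of its momentum and stays intact. For
a highly virtual photon, the cross section is a convolution of partonic cross
sections with diffractive parton distribution functions (PDFs) \cite{Coll}. A
real photon can also resolve into partons long before the collision. These
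partons rescatter on the proton, and the factorization theorem of
deep-inelastic scattering (DIS) no longer applies. The question is what takes
its place.

Klasen and Kramer \cite{KK} compared a next-to-leading order (NLO)
calculation with preliminary H1 data. They found agreement after multiplying
the resolved contribution by $R=0.34$, a value taken from an absorptive model
\cite{KKMR1}. They also pointed out that a constant $R$ spoils the
cancellation of the photon factorization scale $M_\gamma$ between the direct
and resolved parts, and they suggested that building absorption into the NLO
theory might cure this.

The prescription has since been refined in several ways. The scale dependence
can be removed by also suppressing the $M_\gamma$-dependent direct term
\cite{KK05}. Kaidalov et al.\ \cite{KKMR2} kept the factor 0.34 for the
hadron-like photon only and multiplied the point-like $\gamma\to q\bar q$
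splitting by the eikonal survival probability of a colour dipole. Guzey and
Klasen \cite{GK} turned this into factors that depend on the flavour and
momentum fraction of the parton in the photon. Event generators veto
additional parton interactions instead \cite{HR,KM}. In all of these
approaches, a modelled probability multiplies a factorized cross section. The
data have not settled the matter. H1 finds a suppression of about 0.6 that is
independent of the momentum fraction \cite{H1}, while the ZEUS data need
little or none \cite{ZEUS}; see \cite{CN} for a review.

There are reasons to doubt the probabilistic ansatz itself. Collins,
Frankfurt and Strikman \cite{CFS} and Berera and Soper \cite{BS} found a
leading-twist term in which the entire momentum of the pomeron enters the
hard process. Kopeliovich et al.\ \cite{KPP} calculated this mechanism for
hadron collisions in the dipole approach, with absorption included in the
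amplitude. Their final states contain no pomeron remnant, so that they
describe the end point $z_{\p}=1$ and not the continuum to which $R$ is
applied. That continuum has been calculated in high-energy QCD for direct and
virtual photons, where there is no photon remnant \cite{WB,IMTW}. Recently,
Ferdinand, Schindler and Stewart \cite{FSS} derived a Regge factorization of
inclusive diffractive photoproduction, which separates the two sides of the
gap. Our question concerns the photon side when it contains a hard dijet.

In this paper we calculate the cross section with both remnants present. To
our knowledge this has not been done before. We treat the subprocess
$qg\to qg$, in which a quark or antiquark of the photon meets a gluon of the
pomeron. The result contains the diffractive gluon density of DIS and the
eikonal model as limits, and it has no free survival factor. We borrow two
tools from inclusive scattering at small $x$: the expansion in the size of
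the dijet with its decomposition into colour channels \cite{NSZZ,DMXY}, and
the emission of a gluon from the field-strength operator in a shock wave
\cite{BT}.

Section~\ref{sec:2} defines the kinematic region and derives the cross
section formula. In Sec.~\ref{sec:3} we calculate the densities that enter
it, study their scale dependence and extract the suppression factor.
Section~\ref{sec:4} gives our conclusions and the limitations of the result.

\section{Kinematic Variables and Colour-Dependent Parton Distributions}
\label{sec:2}

\subsection{Kinematic Variables and Approximations}

The photon moves in the plus direction and splits into a quark of mass $m$ at
transverse position $\bm x_1$ and an antiquark at $\bm x_2$. The quark has
momentum $p^+=x_\gamma q^+$. It produces a quark jet and a gluon jet with
fractions $\vartheta$ and $1-\vartheta$ of $p^+$, transverse energy $E_T$ and
invariant mass $M_{jj}$. In terms of the jet rapidities,
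$\vartheta=1/(1+e^{\eta_q-\eta_g})$. The antiquark is the photon remnant. The
charge-conjugate process is treated in the same way.

The pomeron remnant is a gluon with momentum $(k^+,\bm k)$ and position
$\bm x_g$. We write
\begin{equation}
 \bm r=\bm x_1-\bm x_2,\qquad \bm u=\bm x_g-\bm x_1,\qquad
 \bm v=\bm x_g-\bm x_2 .
\end{equation}
The dijet takes the minus momentum $\omega=M_{jj}^2/(2p^+)$ from the proton.
Its share $z\equiv z_{\p}$ of the total transfer is given by
\begin{equation}
 z=\frac{\omega}{\omega+k^2/(2k^+)},\qquad
 {\cal M}^2\equiv 2k^+\omega=\frac{z\,k^2}{\bar z},\qquad \bar z=1-z .
 \label{eq:z}
\end{equation}
We integrate over the momentum transfer $t$ and the transverse momenta of
both remnants. Apart from the photon remnant, no parton outside the two jets
may have a transverse momentum above $\mu$.

\begin{table}[h]
\caption{\label{tab:1}Region in which the calculation applies. $Q_s$ is the
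saturation scale of the target.}
\begin{center}
\begin{tabular}{ll}
\hline
Condition & Consequence\\
\hline
$x_{\p}\ll1$ & the target acts as a shock wave\\
$m,\,Q_s\lesssim\mu\ll E_T$ & the hard process is local\\
$x_\gamma,\ \vartheta$ fixed in $(0,1)$ & the photon remnant and both jets
 are fast\\
$\bar z\gg\mu/E_T$ & the pomeron remnant does not resolve the dijet\\
\hline
\end{tabular}
\end{center}
\end{table}

We work at leading power in the region of Tab.~\ref{tab:1}, using light-cone
perturbation theory with time $\tau=x^+$ and gauge $A^+=0$. Scattering on the
target is summed to all orders. Radiation is treated at fixed order, so that
products of $\alpha_s$ with large logarithms are not resummed. These are the
approximations under which the direct process is treated in \cite{IMTW}.

\subsection{Diffractive Parton Distributions}

The target is a colour field $A^-$ concentrated at $\tau=0$. A quark at
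$\bm x_n$ acquires the Wilson line
$U_n={\rm P}\exp[ig\int d\tau A^-(\tau,\bm x_n)]$. A gluon acquires the
adjoint line $V_n$, defined by $U_nt^bU_n^\dagger=t^aV_n^{ab}$. The target
stays intact if the amplitude is averaged over its fields before it is
squared. We denote this average, which is invariant under global colour
rotations, by $\langle\dots\rangle$. For $N$ colours, the dipole $S$-matrix
is
\begin{equation}
 S_{mn}=\langle\hat S_{mn}\rangle,\qquad
 \hat S_{mn}=\frac1N{\rm Tr}\,U_mU_n^\dagger .
\end{equation}

The gluon density at $x=zx_{\p}$ has the standard representation
\cite{DMXY,BT}
\begin{equation}
 xf_g=\frac1\pi\int d^2x_1\sum_X\big|\langle X|{\cal F}^a_i|p\rangle\big|^2,
 \qquad
 {\cal F}^a_i=\int d\tau\,e^{i\omega\tau}\,V_1^{ab}[\infty,\tau]\,
 F^b_{i+}(\tau,\bm x_1),
 \label{eq:pdf}
\end{equation}
where the target state is normalized to one. The diffractive density
$f_g^D(x;x_{\p})\,dx_{\p}$ is the part of the sum with an intact target and a
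momentum loss in $dx_{\p}$. We use the abbreviation
$F^{\rm DIS}(z)=x_{\p}\,xf_g^D$ and leave the dependence on $x_{\p}$
implicit.

A quark and a gluon can be in the colour states $\rho=\tr,\sx,\ft$, with
dimensions $d_\rho$, Casimir invariants $C_\rho$ and projectors
$P_\rho^{ac}$. We keep these labels for general $N$ and define
\begin{equation}
 c_\rho=\frac{C_F+N-C_\rho}{2C_F}
 =\frac{N}{2C_F},\ \frac1{2C_F},\ -\frac1{2C_F}
 \quad\stackrel{N=3}{=}\quad\frac98,\ \frac38,\ -\frac38 .
 \label{eq:c}
\end{equation}
With $(T^d)^{ac}=-if^{dac}$, the product of the two colour charges is
$t^d(T^d)^{ac}=-[t^a,t^c]$. Hence
\begin{equation}
 t^at^c=C_FP_\tr^{ac},\qquad [t^a,t^c]=C_F\sum_\rho c_\rho P_\rho^{ac}.
 \label{eq:proj}
\end{equation}

\subsection{Cross Section Formula}

The $q\bar q$ pair lives for a time of order $q^+r^2$, while the dijet is
formed in a time $1/\omega$. For $r\gg1/E_T$ the pair is therefore an
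incoming state with frozen transverse positions. For the point-like photon,
its probability density is \cite{NZ}
\begin{equation}
 |\psi(x_\gamma,r)|^2=\frac{\kappa m^2}{\pi}
 \left[P(x_\gamma)K_1^2(mr)+K_0^2(mr)\right],
 \label{eq:psi}
\end{equation}
with $\kappa=N\alpha e_q^2/(2\pi)$ and $P(x)=x^2+(1-x)^2$. This form is used
at large $r$ only in Sec.~\ref{sec:closed}. Elsewhere, $\psi$ may also
contain the $q\bar q$ component of a vector meson.

Consider the splitting of the quark into a quark and a gluon with separation
$\bm d$, where $d\sim1/E_T$. They are located at
$\bm x_1+(1-\vartheta)\bm d$ and $\bm x_1-\vartheta\bm d$. The target and the
pomeron remnant carry negligible plus momentum and act on them as an external
field. We attach straight transverse Wilson lines from $\bm x_1$ to both
partons and expand in $\bm d$. This gives the multipole expansion
\begin{equation}
 H_{\rm int}=-gA^{-a}(\tau,\bm x_1)\,(T_q+T_g)^a
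 -g\,d^iF^a_{i+}(\tau,\bm x_1)\,[(1-\vartheta)T_q-\vartheta T_g]^a+\dots
 \label{eq:mult}
\end{equation}
Higher multipoles, magnetic terms and the transverse motion of $\bm x_1$ are
suppressed by powers of $\mu/(\bar zE_T)$.

The splitting vertex conserves colour. The first term in Eq.~(\ref{eq:mult})
therefore cannot turn the quark into a massive dijet, and it exponentiates
into Wilson lines. The second term must act once. It acts on the $qg$
component of the incoming quark, which is proportional to $t^b$ for a gluon
of colour $b$. Its matrix element $h^{ia}$ thus has the colour structure
\begin{equation}
 (1-\vartheta)t^at^b+\vartheta[t^a,t^b]
 =C_F\sum_\rho\left[(1-\vartheta)\delta_{\rho\tr}-c_\rho\right]P^{ba}_\rho .
 \label{eq:h}
\end{equation}
Taking the external field to be a single real gluon identifies $h$ with the
on-shell amplitude for $qg\to qg$. For $N=3$, the averaged cross section is
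\begin{equation}
 \frac{d\hat\sigma}{d\vartheta}=\frac{\pi\alpha_s^2}{M_{jj}^2}\,
 \frac{(1+\vartheta^2)(4+\vartheta+4\vartheta^2)}{9\vartheta(1-\vartheta)^2}.
\end{equation}
The share $w_\rho$ of each channel in it is proportional to $d_\rho$ times
the squared eigenvalue in Eq.~(\ref{eq:h}):
\begin{equation}
 w_\tr=\frac{(1+8\vartheta)^2}{16\,(4+\vartheta+4\vartheta^2)},\qquad
 w_{\sx}=\frac27(1-w_\tr),\qquad w_\ft=\frac57(1-w_\tr).
 \label{eq:w}
\end{equation}
For $N\to\infty$, one finds $w_\tr=\vartheta^2/(1+\vartheta^2)$.

Since $h$ is an invariant tensor, the Wilson lines of the outgoing jets can
be commuted through it. They become a quark line and an adjoint line from
$\tau$ to $\infty$. The adjoint line completes the operator ${\cal F}$ of
Eq.~(\ref{eq:pdf}). The quark line joins that of the incoming quark to form
$U_1$. Including the photon remnant, the amplitude is
\begin{equation}
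 {\cal A}\propto\frac{\psi(x_\gamma,\bm r)}{\sqrt N}\;h^{ia}\,
 \langle X'p'|\,{\rm T}\,{\cal F}_i^a\,D\,|p\rangle,\qquad
 D=U_1U_2^\dagger ,
 \label{eq:amp}
\end{equation}
where $X'$ now denotes the pomeron remnant. All factorization breaking is
contained in the matrix $D$.

Let the remnant be a gluon of colour $c$ and polarization $j$ at $\bm x_g$.
After the target average, the matrix element in Eq.~(\ref{eq:amp}) is an
invariant tensor. By Schur's lemma it has the form
\begin{equation}
 \langle\Phi^{ac}_{ij}\rangle=\sum_\rho\phi^\rho_{ij}\,P^{ac}_\rho .
\end{equation}
The projectors are orthogonal, so that the channels do not interfere. The
integration over the transverse momenta of the dijet and the photon remnant
makes $\bm x_1$ and $\bm x_2$ equal in the amplitude and its conjugate. The
average over the jet azimuth and the photon helicity does the same for the
index $i$. The phase space of the gluon is $dk^+d^2k/(16\pi^3k^+)$, and
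Eq.~(\ref{eq:z}) gives $|dk^+/k^+|=|d\ln x_{\p}|/\bar z$ at fixed $\omega$.
With the normalization of Eq.~(\ref{eq:pdf}), we obtain for each quark or
antiquark flavour
\begin{equation}
 \frac{d\sigma}{dx_\gamma\,d\ln z\,d\ln x_{\p}\,d\vartheta}
 =\frac{d\hat\sigma}{d\vartheta}\int d^2r\,|\psi(x_\gamma,r)|^2
 \sum_\rho w_\rho(\vartheta)\,F_\rho(z,\bm r),
 \label{eq:master}
\end{equation}
\begin{equation}
 F_\rho(z,\bm r)=\frac{N^2-1}{16\pi^4\bar z}\int d^2x_1\int_{k<\mu}d^2k\,
 \sum_{i,j}\left|\int d^2x_g\,e^{-i\bm k\cdot\bm x_g}\phi^\rho_{ij}\right|^2 .
 \label{eq:F}
\end{equation}
The region $r\lesssim1/E_T$ belongs to the direct process and is added in
Sec.~\ref{sec:scale}.

\section{Results}
\label{sec:3}

\subsection{The Three Gluon Densities}

From now on, $U_n$ and $V_n$ contain only the target field, and $\partial_i$
acts on $\bm x_1$ at fixed $\bm x_2$ and $\bm x_g$. In the target field,
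${\cal F}_i^a=\ell_i^a/(ig)$ with $\ell_i^at^a=(\partial_iU_1)U_1^\dagger$.
The average of $\ell^a_iD$ must be proportional to $t^a$, and
$t^a\ell_i^aD=\partial_iD$. Therefore
\begin{equation}
 \langle\ell_i^aD\rangle=\frac{t^a}{C_F}\,\partial_iS_{12}.
 \label{eq:lD}
\end{equation}
Inserted in Eq.~(\ref{eq:amp}), this gives the contribution without a pomeron
remnant,
\begin{equation}
 F^{(0)}_\rho=\delta_{\rho\tr}\,\delta(1-z)\,C(\bm r),\qquad
 C(\bm r)=\frac{N}{2\pi^2\alpha_s}\int d^2x_1\,|\partial_iS_{12}|^2 .
 \label{eq:delta}
\end{equation}
This is the known coherent pomeron term \cite{CFS,BS,KPP} in our notation. We
use it below as a check and otherwise consider $z<1$.

We now calculate the emission of the remnant. A gluon with momentum
$(k^+,\bm l)$ and polarization $j$ is created by $A^-$ with amplitude
$l^j/k^+$ and by $F_{i+}$ with amplitude
$-i(l^il^j-\delta^{ij}l^2/2)/k^+$. Both amplitudes carry the phase
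$e^{il^2\tau/(2k^+)}$. Integrating over $\tau<0$, we find $igt^cE_j$ for
emission from a quark line and $H_{ij}$ for emission from ${\cal F}$, where
\begin{equation}
 \tilde E_j=\frac{2l^j}{il^2},\qquad
 \tilde H_{ij}=\frac{\delta^{ij}l^2-2l^il^j}{l^2+{\cal M}^2}
 \label{eq:kermom}
\end{equation}
in momentum space and
\begin{equation}
 E_j(\bm u)=\frac{u^j}{\pi u^2},\qquad
 H_{ij}(\bm u)=\left(\frac{2u^iu^j}{u^2}-\delta^{ij}\right)
 \frac{{\cal M}^2K_2({\cal M}u)}{2\pi}
 \label{eq:ker}
\end{equation}
in coordinate space. The integrals over $\tau>0$ give the same kernels with
the opposite sign. Emission from inside the shock wave vanishes with its
width: the gluon field enters $F_{i+}$ through its covariant time derivative,
which stays finite by the equation of motion.

Two kinds of graphs contribute at order $g^0$. Either the field strength
emits the gluon, or it is replaced by the target field and one of the Wilson
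lines emits the gluon. Their sum is
\begin{align}
 \Phi^{ac}_{ij}={}&H_{ij}(\bm u)\left[(V_1V_g^T)^{ac}-\delta^{ac}\right]D
 \nonumber\\
 &+\left[E_j(\bm u)-E_j(\bm v)\right]\ell_i^a\,
 U_1U_g^\dagger t^cU_gU_2^\dagger\nonumber\\
 &-E_j(\bm u)\left[\ell_i^at^c+(T^c\ell_i)^a\right]D
 +E_j(\bm v)\,\ell_i^aDt^c .
 \label{eq:Phi}
\end{align}
The first line is emission from the field strength before and after the
shock wave. The second line is emission from the quark and antiquark before
it. The third line is emission after it, from the quark, adjoint and
antiquark lines. For $\bm r=0$ only the emission vertex of ${\cal F}$ itself
is left, which was studied in \cite{BT}.

By Eqs.~(\ref{eq:lD}) and (\ref{eq:proj}), the third line averages to
$-[E_j(\bm u)-E_j(\bm v)]P_\tr^{ac}\partial_iS_{12}$. For the first two lines
we define
\begin{equation}
 \langle(V_1V_g^T)^{ac}D\rangle=\sum_\rho W_\rho P^{ac}_\rho,\qquad
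 \langle\ell_i^aU_1U_g^\dagger t^cU_gU_2^\dagger\rangle
 =\sum_\rho B^\rho_iP_\rho^{ac}.
 \label{eq:WB}
\end{equation}
$W_\rho$ is the elastic $S$-matrix of a colourless system of three charges:
the dijet in the state $\rho$ and the two remnants. The amplitude in
Eq.~(\ref{eq:F}) is then
\begin{equation}
 \boxed{\;\phi^\rho_{ij}=H_{ij}(\bm u)\,(W_\rho-S_{12})
 +\left[E_j(\bm u)-E_j(\bm v)\right]
 \left(B_i^\rho-\delta_{\rho\tr}\,\partial_iS_{12}\right).\;}
 \label{eq:main}
\end{equation}
Together with Eqs.~(\ref{eq:master}) and (\ref{eq:F}), this is our main
result. No model of the target has entered it.

In the triplet channel, we multiply Eq.~(\ref{eq:WB}) by $t^ct^a$, take the
trace and use the Fierz identity. This gives
\begin{equation}
 W_\tr=\frac{N^2\langle\hat S_{1g}\hat S_{g2}\rangle-S_{12}}{N^2-1},\qquad
 B_i^\tr=\partial_iW_\tr .
 \label{eq:W3}
\end{equation}
The combination $W_\tr-S_{12}$ is familiar from diffractive gluon production
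without a hard dijet \cite{Kov}.

At $\bm r=0$ we have $D=1$, and all $W_\rho$ equal the $S$-matrix
$S^{\rm adj}_{1g}$ of a gluon dipole. Hence
\begin{equation}
 \phi^\rho_{ij}\big|_{r=0}=\phi^{\rm DIS}_{ij}
 =H_{ij}\,(S^{\rm adj}_{1g}-1),\qquad F_\rho(z,0)=F^{\rm DIS}(z).
 \label{eq:DIS}
\end{equation}
This reproduces the known diffractive gluon density \cite{WB,IMTW}.

\subsection{Reduction to the Dipole Amplitude}

For Gaussian target fields \cite{MV}, the correlators in Eq.~(\ref{eq:WB})
can be expressed through $S$ for any $N$. Let $\lambda\in[0,1]$ be the
rescaled time inside the shock wave, and let
\begin{equation}
 g^2\langle A^{-a}(\lambda,\bm x_m)A^{-b}(\lambda',\bm x_n)\rangle
 =\delta^{ab}\delta(\lambda-\lambda')\,\gamma_{mn}.
\end{equation}
A colourless system has $\sum_nT_n=0$. It evolves in $\lambda$ with the
generator
\begin{equation}
 -\frac12\sum_{m,n}T_m\!\cdot T_n\,\gamma_{mn}
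 =-\frac1{C_F}\sum_{m<n}T_m\!\cdot T_n\ln S_{mn},
\end{equation}
where $\ln S_{mn}=-C_F(\gamma_{mm}+\gamma_{nn}-2\gamma_{mn})/2$. For three
charges, the products $T_m\cdot T_n$ are fixed by the Casimir invariants. We
find $T_1\cdot T_g=c_\rho C_F-N$, $T_1\cdot T_2=(c_\rho-1)C_F$ and
$T_g\cdot T_2=-c_\rho C_F$. With $S^{\rm adj}=S^{N/C_F}$, it follows that
\begin{equation}
 W_\rho=S_{12}\,S^{\rm adj}_{1g}
 \left(\frac{S_{g2}}{S_{1g}S_{12}}\right)^{c_\rho}.
 \label{eq:WG}
\end{equation}

In $B^\rho_i$, the field contained in $\ell_i^a$ is contracted with one of
the Wilson lines at some time $\lambda$. Up to this time, the system is in
the $q\bar qg$ state $t^c$ and acquires the factor $W_\tr^\lambda$. By colour
neutrality, the contraction inserts
$-(T_g^a\,\partial_i\ln S_{1g}+T_2^a\,\partial_i\ln S_{12})/C_F$. Here
$T_g^a$ maps $t^c$ to $-[t^a,t^c]$, and $T_2^a$ maps it to $-t^ct^a$.
Afterwards, the component $\rho$ acquires the factor $W_\rho^{1-\lambda}$.
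Using Eq.~(\ref{eq:proj}), we obtain
\begin{equation}
 B^\rho_i=\left[c_\rho\,\partial_i\ln\frac{S_{1g}}{S_{12}}
 +\delta_{\rho\tr}\,\partial_i\ln S_{12}\right]
 \int_0^1d\lambda\,W_\tr^\lambda\,W_\rho^{1-\lambda}.
 \label{eq:BG}
\end{equation}
For $\rho=\tr$ this equals $\partial_iW_\tr$, as Eq.~(\ref{eq:W3}) requires.
The factorization breaking is thus determined by the same dipole amplitude
that describes DIS.

\subsection{Scale Dependence}
\label{sec:scale}

Since $|\psi|^2\sim1/r^2$, the integral in Eq.~(\ref{eq:master}) diverges
logarithmically at small $r$. We now show that the divergence is exactly that
of the factorized cross section.

Let the target fields have finite transverse extent and satisfy
$\|\partial U\|\le\Lambda$, and keep $z$ and $\mu$ fixed. The first term in
Eq.~(\ref{eq:main}) differs from $\phi^{\rm DIS}$ by $H$ times a projection
of $\langle(V_1V_g^T-1)(D-1)\rangle$. Up to a constant, this projection is
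bounded by $\Lambda r\min(1,\Lambda u)$. By Eq.~(\ref{eq:ker}), the Fourier
transform of the difference is then at most of order
$\Lambda r\,[1+\ln(1+\Lambda/{\cal M})]$, which is square integrable in
$k<\mu$.

In the second term, the last factor is bounded, and it is constant for
$\bm x_g$ outside the target. The constant contributes ${\cal O}(r)$, because
the Fourier transform of $E(\bm u)-E(\bm v)$ is bounded by $2r$. The
remainder has compact support and contributes ${\cal O}(r\ln r)$, because
$|E(\bm u)-E(\bm v)|=r/(\pi uv)$. Both terms agree with their values at $r=0$
unless $\bm x_1$ or $\bm x_2$ lies inside the target. Altogether,
\begin{equation}
 F_\rho(z,\bm r)-F^{\rm DIS}(z)={\cal O}(r\ln r).
 \label{eq:small}
\end{equation}

Now choose $r_0$ with $1/E_T\ll r_0\ll1/\mu$. For $r>r_0$,
Eq.~(\ref{eq:master}) applies. For $r<r_0$, the incoming pair is a small
colour singlet, and $D$ can be set to one up to power corrections. This
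includes the region $r\sim1/E_T$, where the multipole expansion applies to
the whole transition $\gamma\to q\bar qg$. Setting $D=1$ for all $r$ gives
the factorized cross section, that is the sum of the direct and resolved
parts with $R=1$. At order $\alpha\alpha_s^2$, we therefore have
\begin{equation}
 d\sigma=d\sigma^{\rm dir}_{\rm NLO}(M_\gamma)
 +d\sigma^{\rm res}_{\rm LO}(M_\gamma)+d\sigma^{\rm br},
 \label{eq:match}
\end{equation}
with the breaking term
\begin{equation}
 \frac{d\sigma^{\rm br}}{dx_\gamma\,d\ln z\,d\ln x_{\p}\,d\vartheta}
 =\frac{d\hat\sigma}{d\vartheta}\sum_\rho w_\rho\,\Delta_\rho,\qquad
 \Delta_\rho=\int d^2r\,|\psi|^2\left[F_\rho(z,\bm r)-F^{\rm DIS}(z)\right].
 \label{eq:br}
\end{equation}
By Eq.~(\ref{eq:small}), the integral converges at $r=0$. It needs no
subtraction and depends neither on $M_\gamma$ nor on the photon factorization
scheme. The scale dependence cancels between the first two terms of
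Eq.~(\ref{eq:match}), as it does in inclusive photoproduction. This confirms
the suggestion of \cite{KK} at this order. In particular, scale independence
does not require a suppression of the direct term of the kind discussed in
\cite{KK05,KM}.

The dependence on $\mu$ provides a test of Eq.~(\ref{eq:Phi}). Large $k$
corresponds to $u\to0$, where $U_1U_g^\dagger\simeq1-u^l\ell_l^at^a$. The
singular part of $\Phi$ is $(H_{ij}u^l-E_j\delta_{il})(T^c\ell_l)^aD$, so
that
\begin{equation}
 \phi^\rho_{ij}\simeq c_\rho\left[H_{ij}(\bm u)\,u^l
 -E_j(\bm u)\,\delta_{il}\right]\partial_lS_{12}.
\end{equation}
By Eq.~(\ref{eq:kermom}), the Fourier transform of the bracket is
$2i\Gamma^{ijl}/k$ with $\bm n=\bm k/k$ and
\begin{equation}
 \Gamma^{ijl}=z\,\delta^{il}n^j-\bar z\,\delta^{jl}n^i
 +z\bar z\,\delta^{ij}n^l+2\bar z^2n^in^jn^l .
\end{equation}
For $\bm n$ along a coordinate axis, the non-zero components are
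$1-z\bar z$, $z$, $-\bar z$ and $z\bar z$. Their squares add up to
$2(1-z\bar z)^2$. For $\mu\gg Q_s,1/r$, Eq.~(\ref{eq:F}) therefore gives
\begin{equation}
 \frac{\partial F_\rho}{\partial\ln\mu^2}=\frac{C_Fc_\rho^2}{N}\,
 \frac{\alpha_s}{2\pi}\,zP_{gg}(z)\,C(\bm r),\qquad
 P_{gg}=\frac{2N(1-z\bar z)^2}{z\bar z}.
 \label{eq:DGLAP}
\end{equation}
The colour factors $C_Fc_\rho^2/N$ are $9/16$, $1/16$ and $1/16$. Weighted
with $d_\rho$, they add up to $d_\tr$. The colour-summed density
$\sum_\rho d_\rho F_\rho$ thus obeys the DGLAP equation for $z<1$, with the
coherent term (\ref{eq:delta}) as its source. The complete splitting function
arises only from the sum of the two kinds of graphs. This checks their
relative sign and the normalization of Eq.~(\ref{eq:F}) relative to
Eq.~(\ref{eq:delta}).

\subsection{Comparison with Absorptive Models}

If Eq.~(\ref{eq:match}) is written as a rescaling of the resolved part, as in
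\cite{KK}, the factor is
\begin{equation}
 R=1+\frac{w_\tr\,\Delta_\tr
 +(1-w_\tr)\,(2\Delta_{\sx}+5\Delta_\ft)/7}
 {f_{q/\gamma}(x_\gamma,M_\gamma^2)\,F^{\rm DIS}(z)} .
 \label{eq:R}
\end{equation}
The scale-independent quantity is $(R-1)f_{q/\gamma}$, and not $R$ itself.

The eikonal model assumes $\phi^\rho=S_{12}\,\phi^{\rm DIS}$, so that a
dipole survives with probability $|S_{12}|^2$. The prescription of
\cite{KKMR2} is a momentum-space version of this assumption. By
Eqs.~(\ref{eq:WG}) and (\ref{eq:BG}), it is what Eq.~(\ref{eq:main}) gives in
a non-triplet channel with $c_\rho=0$. Since $c_{\sx}$ and $c_\ft$ are of
order $1/N$, the eikonal model becomes exact in these two channels for
$N\to\infty$.

It fails in the triplet channel, where $c_\tr\to1$. For $N=3$, this channel
has the weight $w_\tr=25/88$ at $\vartheta=1/2$, and $w_\tr\to9/16$ for
forward scattering. The failure has three consequences.

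First, $R$ depends on the scattering angle. Equation~(\ref{eq:DGLAP}) shows
that the triplet density differs from the other two. At fixed $x_\gamma$,
$z$, $x_{\p}$ and scales, $R$ is a linear function of $w_\tr(\vartheta)$.
This shape does not depend on the target or on the $q\bar q$ wave function.

Second, factorization is broken even for weak scattering, where the eikonal
model gives $R\to1$. To first order in ${\cal T}=1-S$,
\begin{equation}
 W_\rho-S_{12}=-\frac{N}{C_F}{\cal T}_{1g}
 +c_\rho\left({\cal T}_{1g}+{\cal T}_{12}-{\cal T}_{g2}\right).
\end{equation}
The second term is of the same order as the first, which is the DIS
amplitude. This extends the observation of \cite{CFS,BS} from $z=1$ to the
continuum.

Third, $R$ is not a probability. For $z\to1$, ${\cal M}$ becomes large and
the first term in Eq.~(\ref{eq:main}) drops out. The second term does not
depend on $z$, so that $F_\rho$ grows like $1/\bar z$ with a positive
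coefficient for $r\neq0$. In contrast, $F^{\rm DIS}$ vanishes like $\bar z^2$
up to logarithms \cite{IMTW}. In the range $\mu/E_T\ll\bar z\ll1$, the
fixed-order result is therefore an enhancement,
\begin{equation}
 R-1\propto(1-z)^{-3},
\end{equation}
again up to logarithms. No factor that depends only on $x_\gamma$, the parton
flavour and the scale can reproduce this behaviour.

\subsection{The Suppression Factor in the Saturation Model}
\label{sec:closed}

We finally evaluate $R$ for $z\to0$ and $N\to\infty$. We take a large uniform
target with $S(r)=\exp(-Q_s^2r^2/4)$ \cite{GBW}, the wave function
(\ref{eq:psi}) and $m\ll Q_s\ll\mu$. The corresponding $\overline{\rm MS}$
density is $f_{q/\gamma}=\kappa P\ln(M_\gamma^2/m^2)$.

In the non-triplet channels, $F_\rho=S^2(r)F^{\rm DIS}$. With a cutoff
$r>\delta$ and $\delta\to0$, we have
\begin{equation}
 \int\frac{d^2r}{\pi}m^2K_1^2=\ln\frac4{m^2\delta^2}-2\gamma_E-1,\qquad
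 \int\frac{d^2r}{\pi r^2}S^2=-\gamma_E-\ln\frac{Q_s^2\delta^2}2,
 \label{eq:eikint}
\end{equation}
and $\int d^2r\,m^2K_0^2=\pi$. These give
\begin{equation}
 \frac{\Delta_{\sx}}{F^{\rm DIS}}=\frac{\Delta_\ft}{F^{\rm DIS}}
 =-\kappa\left[P\left(\ln\frac{2Q_s^2}{m^2}-\gamma_E\right)
 +2x_\gamma(1-x_\gamma)\right].
 \label{eq:eik}
\end{equation}
In the triplet channel, we must add $\kappa PJ$, where
\begin{equation}
 J=\int\frac{d^2r}{\pi r^2}\left[\frac{F_\tr}{F^{\rm DIS}}-S^2(r)\right].
\end{equation}

To calculate $J$, we use units with $Q_s=2$ and treat $u$, $v$ and $r=v-u$ as
complex numbers. For ${\cal M}\to0$, $H_{ij}=\partial_iE_j(\bm u)$.
Equations~(\ref{eq:main}) and (\ref{eq:W3}) then combine into a total
derivative,
\begin{equation}
 \phi^\tr_{ij}=\partial_i\left\{[E_j(\bm u)-E_j(\bm v)]\,\Sigma\right\},
 \qquad\Sigma=e^{-|u|^2-|v|^2}-e^{-|r|^2}.
\end{equation}
Thus $\pi^2|\phi^\tr|^2=2|\partial_u\chi|^2+2|\partial_{\bar u}\chi|^2$ with
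$\chi=r\Sigma/(uv)$, where the derivatives are taken at fixed $v$. At $r=0$,
the integral of this expression over $d^2u/\pi$ is $8\ln2$. We apply
Parseval's theorem and temporarily replace the cut $k<\mu$ by $|u|>\epsilon$.
The first term in $J$ is then $X/(8\ln2)$, with
\begin{equation}
 X=\int\limits_{|u|>\epsilon,\,|r|>\delta}\frac{d^2u\,d^2v}{\pi^2}
 \left[\frac{2\Sigma^2}{|u|^4|r|^2}
 -2\,{\rm Re}\frac{\partial_u\Sigma^2}{\bar u^2uv\bar r}
 +\frac{4|\partial_u\Sigma|^2}{|u|^2|v|^2}\right].
\end{equation}
We integrate the second term by parts. The circles $|u|=\epsilon$ and
$|r|=\delta$ contribute $2$ and $-8\ln2$, so that
\begin{equation}
 X=2-8\ln2+2Y_1+4Y_2,
\end{equation}
\begin{equation}
 Y_1=\int\frac{d^2u\,d^2v}{\pi^2}\,
 \frac{\Sigma^2\;\bm u\cdot\bm v}{|u|^4|v|^2|r|^2},\qquad
 Y_2=\int\frac{d^2u\,d^2v}{\pi^2}\,
 \frac{\big|u\,e^{-|u|^2-|v|^2}+r\,e^{-|r|^2}\big|^2}{|u|^2|v|^2}.
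\end{equation}

In $Y_2$ we expand the square and use an auxiliary cutoff $|v|>\eta$. The
three terms give $-\frac12(\gamma_E+\ln2\eta^2)$, $\gamma_E+\ln(8\eta^2/3)$
and $-\gamma_E-\ln(2\epsilon\eta)$. Their sum is
\begin{equation}
 Y_2=\frac12\left(\ln\frac8{9\epsilon^2}-\gamma_E\right).
\end{equation}

In $Y_1$ we set $s=|u|^2+|v|^2$, $2\bm u\cdot\bm v=s\xi$ and
$|v|^2-|u|^2=s\sqrt{1-\xi^2}\cos\varphi$. The measure becomes
$s\,ds\,d\xi\,d\varphi/(4\pi)$. After the integration over $\varphi$,
\begin{equation}
 Y_1=\int_{-1}^1d\xi\,\frac{(1+\xi^2)\,{\rm sgn}\,\xi}{\xi^2(1-\xi)}
 \int_0^\infty\frac{ds}{s^2}\left(e^{-s}-e^{-s(1-\xi)}\right)^2
 \theta\big(s(1-\xi)-\delta^2\big).
\end{equation}
Without the cutoff, the $s$ integral is $2G(\xi)$, where
$G=(1-\xi)\ln(1-\xi)-(2-\xi)\ln(1-\xi/2)$. We subtract the pole at $\xi=1$ on
the interval $0<\xi<1$. The pole term contributes
\begin{equation}
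 2\int_0^\infty\frac{ds}{s^2}(1-e^{-s})^2\ln\frac s{\delta^2}
 =4\ln2\left(1-\gamma_E-\tfrac12\ln2-\ln\delta^2\right).
\end{equation}
The remainder is integrated with the identity
\begin{equation}
 \frac{(1+\xi^2)\,G}{\xi^2(1-\xi)}
 =-\frac d{d\xi}\left[\frac{1+\xi}{\xi}\,G\right]
 -\left(\frac1\xi+\frac2{1-\xi}\right)\ln\left(1-\frac\xi2\right).
\end{equation}
It gives $2[\Li(\frac12)-2\ln2-\pi^2/6]$ from $\xi>0$ and
$2[3\Li(-\frac12)-\ln^22+\pi^2/6]$ from $\xi<0$.

It remains to relate $\epsilon$ to $\mu$. Near $u=0$, the functions
$\partial_{\bar u}\chi$ and $\partial_u\chi$ behave like
$e^{-in\arg u}/|u|$ with $n=1$ and $n=3$ and have equal moduli. The Hankel
transform of order $n$ of $|u|^{\nu-1}$ is
$2^\nu k^{-1-\nu}\,\Gamma(\frac{n+1+\nu}2)/\Gamma(\frac{n+1-\nu}2)$. Equating
the norms of the regions $|u|<\epsilon$ and $k>\mu$ for $\nu\to0$, we find
$\ln(\mu\epsilon/2)=-\gamma_E$ for $n=1$ and $1-\gamma_E$ for $n=3$. The
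average gives $1/\epsilon^2=e^{2\gamma_E-1}\mu^2/Q_s^2$.

When the second integral in Eq.~(\ref{eq:eikint}) is subtracted, $\delta$
cancels, and
\begin{equation}
 J=\frac{\ln(\mu^2/Q_s^2)+c_0}{4\ln2},\qquad
 c_0=\gamma_E-\ln18+2\Li(\tfrac12)+6\Li(-\tfrac12)\simeq-3.84 .
\end{equation}
Combining this with Eq.~(\ref{eq:eik}), we arrive at
\begin{equation}
 R=\frac{1}{\ln(M_\gamma^2/m^2)}\left[
 \ln\frac{M_\gamma^2}{2Q_s^2}+\gamma_E
 -\frac{2x_\gamma(1-x_\gamma)}{x_\gamma^2+(1-x_\gamma)^2}
 +\frac{\vartheta^2}{1+\vartheta^2}\,
 \frac{\ln(\mu^2/Q_s^2)+c_0}{4\ln2}\right].
 \label{eq:Rclosed}
\end{equation}
The quark mass cancels in the product $Rf_{q/\gamma}$, since rescattering
removes the large dipoles. The last term in the bracket is absent from the
eikonal model.

As an illustration, take $M_\gamma=10$ GeV, $\mu=3$ GeV, $Q_s=1$ GeV,
$m=0.2$ GeV and $x_\gamma=\vartheta=1/2$. Equation~(\ref{eq:Rclosed}) then
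gives $R=0.43$, compared with $0.45$ without the last term. For these values
the eikonal model is a good approximation at small $z$, although it predicts
the wrong sign of $R-1$ at large $z$.

\section{Conclusions and Outlook}
\label{sec:4}

We have derived the cross section for resolved diffractive dijet
photoproduction in the quark--gluon channel, with both the photon and the
pomeron remnant present. The constant suppression factor of \cite{KK} and its
later refinements are replaced by the calculable term (\ref{eq:br}), with the
amplitudes (\ref{eq:main}). This term is independent of the photon
factorization scale and scheme. For Gaussian target fields, it is fixed by
the dipole amplitude and the photon wave function. A gap survival probability
exists, for large $N$, in the two non-triplet channels. In the triplet
channel, rescattering also creates diffractive events, and this effect
dominates at large $z_{\p}$.

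The calculation is analytic, and we have not compared it with data. It is
under perturbative control for $Q_s\gg\Lambda_{\rm QCD}$. For a proton at
HERA it is an extrapolation, as other dipole calculations are, and power
corrections may be sizeable at $E_T\simeq5$ GeV. It leaves the leading direct
process unsuppressed and therefore does not explain the suppression that H1
observes near $x_\gamma=1$.

A complete NLO analysis will need the channels with a quark from the pomeron
or a gluon from the photon, as well as the virtual and hard real corrections
to the coherent term. The factor $\ln\mu^2/\bar z$ implied by
Eq.~(\ref{eq:DGLAP}) also signals Sudakov logarithms. We expect their
resummation to soften the rise at large $z_{\p}$ and to reduce the
differences between the colour channels, as happens in double parton
scattering \cite{MA}, but we have not calculated this.

Our results suggest measuring the ratio of data to factorized theory at
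$x_\gamma<1$ as a function of $z_{\p}$ and of the rapidity separation of the
jets. These are the variables in which the calculation differs from the
absorptive models. Ultraperipheral collisions at the LHC, which reach small
$x_{\p}$ on nuclear targets, come closest to the region of Tab.~\ref{tab:1}.

\end{document}
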